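\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cf}{\mathrel{\#}}
\newcommand{\F}{\mathbb F}

\title[Nice labelings of regular event structures]{The nice labeling problem for regular event structures:\\ degree four is the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozoy and Thiagarajan conjectured that every event structure of finite degree has a finite nice labeling. Chepoi disproved this in degree five, and Davies and Petyt recently did so in degree three. We show that the conjecture fails even for regular, that is, finite-state, event structures. Our counterexample has degree four, a two-dimensional domain, and at most ten futures up to isomorphism. It comes from a nonpositively curved complex with 29 squares whose universal cover does not embed isometrically in any finite product of trees. The degree is optimal: we prove that every regular event structure of degree at most three has a finite nice labeling.
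\end{abstract}

\maketitle

\section{Introduction}

A labeling of the events of an event structure is \emph{nice} if distinct events enabled at a common configuration have different labels. The \emph{degree} is the largest number of events enabled at one configuration. Rozoy and Thiagarajan \cite{RT} conjectured that every event structure of finite degree has a nice labeling with finitely many labels.

\subsection*{Previous results}
The conjecture holds in degree two \cite{ABCR}, and in degree three when the causal order is tree-like \cite{San}. Chepoi \cite{Che} gave a counterexample of degree five with a four-dimensional domain. Chepoi and Hagen \cite{CH} adapted it to obtain a CAT(0) cube complex of bounded degree that does not embed isometrically in a finite product of trees. The best result to date is due to Davies and Petyt \cite{DP}. They construct a square complex with this property and deduce a counterexample to the conjecture of degree three. For arbitrary event structures, that degree cannot be lowered.

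These constructions are assembled from larger and larger finite graphs of high chromatic number. They leave open whether the conjecture can fail for a finite-state system. Following Thiagarajan \cite{Thi}, the \emph{index} of an event structure is the number of isomorphism types of futures of its configurations. An event structure is \emph{regular} if its degree and index are finite.

Thiagarajan conjectured that every regular event structure is the unfolding of a finite 1-safe Petri net. Chalopin and Chepoi \cite{CC} refuted this by constructing a regular event structure with no \emph{regular} nice labeling. Their example does have finite nice labelings, since its domain is a product of two trees of bounded degree with pendant paths attached.

\subsection*{New results}
We determine exactly the degrees in which the nice labeling conjecture holds for regular event structures.

\begin{mthm}\label{A}
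There is a regular event structure of degree $4$ and index at most $10$, with no three pairwise concurrent events, that has no finite nice labeling. Infinitely many labels are needed even if only concurrent events are required to have different labels.

Its domain is a convex subcomplex of the universal cover $\widetilde X$ of a nonpositively curved square complex $X$ with $10$ vertices and $29$ squares. The cocompact CAT(0) square complex $\widetilde X$ does not embed isometrically in any finite product of trees.
\end{mthm}

\begin{mthm}\label{B}
Every regular event structure of degree at most $3$ has a finite nice labeling. The number of labels is bounded by a function of the index.
\end{mthm}

Theorem~\ref{A} strengthens the main theorem of \cite{Che} in degree, dimension and regularity at once. To our knowledge, it gives the first regular counterexample of any degree. It also gives, to our knowledge, the first CAT(0) cube complex with a proper cocompact group action that does not embed isometrically in a finite product of trees.

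Theorem~\ref{B} has no assumption on the dimension. It shows that Theorem~\ref{A} is optimal and that no counterexample of degree three, including that of \cite{DP}, can be regular. The dependence on the index is unavoidable, because finite event structures are regular and the finite initial parts of the example in \cite{DP} need unboundedly many labels.

We derive Theorem~\ref{B} from a criterion valid in every degree. Write $e\parallel f$ for concurrency. A \emph{staircase of length $n$} consists of events $g_1<\dots<g_n$ and $f_1,\dots,f_{n-1}$ such that
\[
g_i<f_i\quad\text{and}\quad f_i\parallel g_j\qquad(1\le i<j\le n).
\]

\begin{mthm}\label{C}
For all $d,\ell\ge1$ there is an integer $N$ such that every event structure of degree at most $d$ with no staircase of length greater than $\ell$ has a nice labeling with at most $N$ labels.
\end{mthm}

\subsection*{Sources of ideas}
The induction that finishes the proof of Theorem~\ref{A} is Burling's \cite{Bur}, in an on-line form like that of \cite{KW}. The passage from finite complexes to regular event structures is from \cite{CC}. The affine maps in Lemma~\ref{words} are of a kind familiar from bireversible automata for lamplighter groups \cite{SS}. Shepherd \cite{She} used a related gluing onto an aperiodic product of trees to obtain a cubulation with no factor system. The proof of Theorem~\ref{C} uses color reduction in the style of Linial \cite{Lin}, and its anchors resemble the primary information of Mukund and Sohoni \cite{MS}.

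\section{Preliminaries}

An \emph{event structure} is a poset $(E,\le)$ with an irreflexive symmetric \emph{conflict} relation $\#$, such that each set $\dn e=\{g:g\le e\}$ is finite, and $e\cf f\le f'$ implies $e\cf f'$. Two events are \emph{concurrent} if they are incomparable and not in conflict. In particular, no event is concurrent with itself. Two sets or sequences of events are concurrent if every member of one is concurrent with every member of the other.

A \emph{configuration} is a finite, down-closed, conflict-free set of events. The configurations, ordered by inclusion, form the \emph{domain}, which determines the event structure up to isomorphism. An event $e\notin x$ is \emph{enabled} at a configuration $x$ if $x\cup\{e\}$ is a configuration. The \emph{future} $E/x$ is the event structure induced on the events that are neither in $x$ nor in conflict with an event of $x$. Its minimal events are those enabled at $x$, and its domain is isomorphic to the poset of configurations containing $x$.

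Write $e\perp f$ if $e\ne f$ and some configuration enables both. Equivalently, $e$ and $f$ are incomparable and there is no conflict between $\dn e$ and $\dn f$ except possibly $e\cf f$. Thus $e\perp f$ means that $e$ and $f$ are concurrent or in minimal conflict. Two facts follow directly.
\begin{itemize}
\item[(P1)] If $e\perp f$, $g\in\dn e\setminus\dn f$ and $h\in\dn f\setminus\dn e$, then $g\parallel h$ unless $(g,h)=(e,f)$.
\item[(P2)] Finitely many pairwise concurrent events are all enabled at the configuration formed by their strict predecessors. Their number is therefore at most the degree.
\end{itemize}

In Section~\ref{example} we use the following standard results.
\begin{itemize}
\item[(G1)] A square complex is nonpositively curved if its vertex links have no loops, multiple edges or triangles. Its universal cover is then CAT(0) \cite{Gro}, and the $1$-skeleton of this cover is a median graph \cite{Che0}.
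\item[(G2)] Each hyperplane of a CAT(0) cube complex separates the vertices into two convex halfspaces. An edge path is geodesic if and only if it crosses no hyperplane twice \cite{Sag}.
\item[(G3)] A median graph, directed away from a base vertex, is the Hasse diagram of the domain of an event structure. The events are the classes of edges under the equivalence relation generated by being opposite in a square. Two events are concurrent if and only if they cross in a square \cite{BC}.
\item[(G4)] A CAT(0) cube complex embeds isometrically, for the $\ell^1$ metric, in a product of $k$ trees if and only if its hyperplanes can be colored with $k$ colors so that crossing hyperplanes have different colors; see \cite{CH,DP}.
\end{itemize}

\section{A regular counterexample of degree four}\label{example}

\subsection{The complex}
For $k=0,1,2$, let $Y_k$ be the binary de Bruijn graph. Its vertices are the words in $\F_2^k$, and each word $x_0\cdots x_k\in\F_2^{k+1}$ is an edge directed from $x_0\cdots x_{k-1}$ to $x_1\cdots x_k$. Thus $Y_0$ is one vertex with two loops, $0$ and $1$.

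Define maps of directed graphs
\[
\delta:Y_k\to Y_{k-1}\quad(k=1,2),\qquad \sigma:Y_2\to Y_0.
\]
The map $\delta$ replaces a word by the word of sums of its consecutive letters. The map $\sigma$ sends the edge $x_0x_1x_2$ to $x_0+x_1+x_2$. The two edges leaving a vertex differ only in their last letter, and the two edges entering a vertex differ only in their first letter. Hence $\delta$ and $\sigma$ are locally injective.

Let $D\subset Y_2$ be the subgraph with vertices $00,01,11$ and edges
\[
a=000,\qquad b=001,\qquad c=011,\qquad d=111.
\]
So $a$ is a loop at $00$, $bc$ is a path from $00$ to $11$, and $d$ is a loop at $11$. Form a square complex $Z$ from a new copy of $D$, with edges $\bar a,\bar b,\bar c,\bar d$. Add a directed loop $v$ at the vertex carrying $\bar d$, and one square with boundary $\bar d\,v\,\bar d^{-1}v^{-1}$. Let $\iota:D\to Z$ be the identification with the copy. Let $\iota':D\to Z$ agree with $\iota$ except that $\iota'(d)=v$.

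The complex $X$ is obtained from the disjoint union of the four \emph{pieces} $Y_0,Y_1,Y_2,Z$ by attaching five cylinders $\Gamma\times[0,1]$:
\[
\begin{array}{c|c|l|l}
\text{cylinder}&\Gamma&\text{map on }\Gamma\times\{0\}&\text{map on }\Gamma\times\{1\}\\ \hline
C_1&Y_1&\delta:Y_1\to Y_0&\mathrm{id}:Y_1\to Y_1\\
C_2&Y_2&\delta:Y_2\to Y_1&\mathrm{id}:Y_2\to Y_2\\
C_3&Y_2&\mathrm{id}:Y_2\to Y_2&\sigma:Y_2\to Y_0\\
C_4&D&D\hookrightarrow Y_2&\iota:D\to Z\\
C_5&D&\iota':D\to Z&\delta^2:D\to Y_0
\end{array}
\]
Each \emph{vertical} edge $\{y\}\times[0,1]$ is directed from $0$ to $1$. Opposite sides of every square then point the same way. The complex is connected. It has $1+2+4+3=10$ vertices and $4+8+8+4+4+1=29$ squares.

\begin{lemma}\label{npc}
The complex $X$ is nonpositively curved and has maximum out-degree $4$.
\end{lemma}

\begin{proof}
The links within the pieces have no edges, except for one $4$-cycle in $Z$, which joins each end of $\bar d$ to each end of $v$.

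Attaching a cylinder adds one link vertex for each end of each vertical edge $\{y\}\times[0,1]$. Its neighbors are the images of the edge-ends of $\Gamma$ at $y$ under the relevant attaching map. These images are distinct, since every attaching map is locally injective. They are pairwise nonadjacent, since no attaching map has both $\bar d$ and $v$ in its image. No two added link vertices are adjacent. So the links have no loops, multiple edges or triangles.

At most two edges leave any vertex within its piece. The number of vertical edges leaving a vertex is two in $Y_0$ (from $C_1$), two in $Y_1$ (from $C_2$), at most two in $Y_2$ (from $C_3$ and $C_4$), and one in $Z$ (from $C_5$). The total is at most four, with equality in $Y_0$.
\end{proof}

\subsection{The event structure}
Lift the edge directions to $\widetilde X$. For a vertex $y$ of $\widetilde X$, let $F(y)$ be the subcomplex spanned by the vertices reachable from $y$ by directed paths. Fix a vertex $o$ above $Y_0$. The next lemma is an instance of a construction in \cite{CC}; we include the proof.

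\begin{lemma}\label{regular}
The directed $1$-skeleton of $F(o)$ is the Hasse diagram of the domain of an event structure $E_X$ of degree $4$ and index at most $10$. No three events of $E_X$ are pairwise concurrent, and $F(o)$ is convex in $\widetilde X$.
\end{lemma}

\begin{proof}
All edges dual to a hyperplane point into the same halfspace, which we call positive. By (G2), directed paths are geodesic, and a vertex lies in $F(o)$ if and only if it lies in every positive halfspace containing $o$. Thus $F(o)$ is convex, and its $1$-skeleton is a median graph directed away from $o$. Now (G3) gives $E_X$.

Every edge leaving a vertex of $F(o)$ lies in $F(o)$, so the degree is $4$. The future of a vertex $y$ has domain $F(y)$. By deck transformations, its isomorphism type depends only on the image of $y$ in $X$. Finally, three pairwise concurrent events would give a triangle in a link, by (P2).
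\end{proof}

A \emph{row} is the sequence of events along a finite directed path in $F(o)$ that projects into $Y_0$. The projection of the path is a binary word, and we say that the row is \emph{realized} by this word. Different paths can give the same row.

Paths can be \emph{slid} across cylinders, as follows. Suppose that $\Gamma\times[0,1]$ is attached by $\alpha$ at $0$ and by $\beta$ at $1$. Let $\gamma$ be a directed path in $\Gamma$, and let $P\subset F(o)$ be a lift of $\alpha(\gamma)$. Lift the strip $\gamma\times[0,1]$ along $P$. The lifted strip lies in $F(o)$, because its vertical edges point away from $P$. Its other side is a lift of $\beta(\gamma)$ carrying the same sequence of events as $P$.

\begin{lemma}\label{words}
Every row of length $n\ge1$ is realized by every word in $\F_2^n$.
\end{lemma}

\begin{proof}
Suppose that the row is realized by $w=w_0\cdots w_{n-1}$. Choose $\varepsilon\in\F_2$ and put
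\[
x_{-2}=0,\qquad x_{-1}=\varepsilon,\qquad x_i=w_i+x_{i-2}\quad(0\le i<n).
\]
The edges $x_{i-2}x_{i-1}x_i$ form a directed path $\gamma$ in $Y_2$ with $\delta^2(\gamma)=w$. Slide across $C_1$ along $\delta(\gamma)$, and then across $C_2$ and $C_3$ along $\gamma$. This realizes the same row by the word $w'=\sigma(\gamma)$, where $w'_i=w_i+x_{i-1}$.

Identify a word $w$ with $\sum w_it^i$ in the ring $\F_2[t]/(t^n)$. Put $u=(1+t^2)^{-1}$ and $\xi=\sum_{i=0}^{n-1}x_it^i$. Then $(1+t^2)\xi=w+\varepsilon t$, so
\[
w'=w+t\xi+\varepsilon=(1+tu)w+\varepsilon u=:A_\varepsilon(w).
\]
The maps $A_0,A_1$ are permutations of a finite set, so their compositions form a group $G$. It suffices to show that $G$ is transitive.

Let $V$ be the additive group of ring elements whose translations belong to $G$. The map $A_1A_0^{-1}$ is translation by $u$, so $u\in V$. Conjugation by $A_0$ shows that $V$ is closed under multiplication by $1+tu$, and hence by $tu$. Therefore $V$ contains $t^ju^{j+1}$ for $0\le j<n$. These elements have lowest terms $t^j$, so they form a basis over $\F_2$. Thus $G$ contains all translations.
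\end{proof}

We write concatenation of sequences as juxtaposition.

\begin{lemma}\label{replace}
Let $RS$ be a row, where $|R|\ge2$ and $S$ may be empty. There is an event $h$, concurrent with every event of $S$, such that $Rh$ is a row.
\end{lemma}

\begin{proof}
Consider the directed path $\gamma=a^{|R|-2}\,b\,c\,d^{|S|}$ in $D$. By Lemma~\ref{words}, the row $RS$ is realized by $\delta^2(\gamma)$. Sliding across $C_1$, $C_2$ and $C_4$ gives a lift $P\subset F(o)$ of $\iota(\gamma)$ whose sequence of events is $RS$.

Let $y$ be the vertex of $P$ reached after $|R|$ edges, and let $h$ be the event of the lift of $v$ starting at $y$. The last $|S|$ edges of $P$ lie above $\bar d$. Successive lifts of the square of $Z$ form a strip along these edges, in which $h$ crosses every event of $S$.

The first $|R|$ edges of $P$, followed by the lift of $v$ at $y$, form a lift of $\iota'(a^{|R|-2}bcd)$. Sliding this path across $C_5$ shows that $Rh$ is a row.
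\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\lambda$ be a labeling of $E_X$ that gives different labels to concurrent events. For a sequence $S$, let $\lambda(S)$ be its set of labels. We prove the following statement by induction on $k\ge1$.
\begin{quote}
For every row $R$ with $|R|\ge2$, there is a row $RS$ with $|\lambda(S)|\ge k$.
\end{quote}
For $k=1$, use Lemma~\ref{replace} with an empty suffix.

Assume the statement for $k$. Applying it twice gives a row $RSS'$ with $|\lambda(S)|\ge k$ and $|\lambda(S')|\ge k$. If $|\lambda(SS')|\ge k+1$, we are done. Otherwise $\lambda(S)=\lambda(S')$. Lemma~\ref{replace} then gives a row $RSh$ with $h$ concurrent with $S'$. We have $\lambda(h)\notin\lambda(S')=\lambda(S)$, so $|\lambda(Sh)|\ge k+1$. This completes the induction.

Rows of length two exist, so $\lambda$ uses infinitely many labels. A finite coloring of the hyperplanes of $\widetilde X$ as in (G4) would induce such a labeling with finitely many labels. Hence $\widetilde X$ does not embed isometrically in a finite product of trees. The remaining assertions are Lemmas~\ref{npc} and~\ref{regular}.
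\end{proof}

\section{Labeling event structures without long staircases}

\begin{proof}[Proof of Theorem~\ref{C}]
A \emph{corner} of an event $e$ is a configuration $\dn e\cap\dn f$ with $f\perp e$. An \emph{anchor} of $e$ is a maximal element of one of its corners, and we call the corresponding $f$ a \emph{witness}. Every anchor of $e$ is strictly below both $e$ and its witness.

\smallskip\noindent\emph{Step 1: there are few corners.}
Let $g<g'$ be anchors of $e$, and let $f$ be a witness for $g$. Maximality of $g$ gives $g'\notin\dn f$, so $g'\parallel f$ by (P1). Moreover, $g$ is maximal in $\dn g'\cap\dn f$. Thus
\begin{equation}\label{anchor}
\text{if $g<g'$ are anchors of $e$, then $g$ is an anchor of $g'$.}
\end{equation}
The same observation shows that a chain of anchors of $e$, with their witnesses, gives a staircase. Such a chain therefore has at most $\ell$ elements.

An antichain of anchors lies in $\dn e$ and so is pairwise concurrent. By (P2), it has at most $d$ elements. By Dilworth's theorem, $e$ has at most $d\ell$ anchors. A corner $z$ is determined by its set $\max z$ of maximal elements, so $e$ has at most $m=2^{d\ell}$ corners. Also $|\max z|\le d$.

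\smallskip\noindent\emph{Step 2: the alphabet.}
Write $[N]=\{1,\dots,N\}$, and let $\mathcal Q$ be the set of subsets of $[N]$ of size at most $d$. We need a family $\Phi$ of functions $\mathcal Q\to[d]$ such that every partial function defined on at most $m$ points extends to a member of $\Phi$.

There are at most $(d|\mathcal Q|+1)^m$ such partial functions. A uniformly random function extends a given one with probability at least $d^{-m}$. By the union bound, a suitable family exists with
\[
|\Phi|\le 1+m\,d^m\ln\bigl(d(N+1)^d+1\bigr).
\]
This is $O(\log N)$ for fixed $d$ and $\ell$. Choose $N$ so large that $(d\ell+1)|\Phi|\le N$, and identify $[d\ell+1]\times\Phi$ with a subset of $[N]$.

\smallskip\noindent\emph{Step 3: the labeling.}
For every configuration $z$, number the events enabled at $z$ by distinct elements of $[d]$. If $z$ is a corner of $e$, choose a minimal event of $\dn e\setminus z$. It is enabled at $z$; let $\nu(e,z)$ be its number. If $e\perp f$, then $z=\dn e\cap\dn f$ is a corner of both events, and
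\begin{equation}\label{side}
\nu(e,z)\ne\nu(f,z),
\end{equation}
because no event outside $z$ is below both.

We define $\lambda(e)=(\psi_e,\varphi_e)\in[d\ell+1]\times\Phi$ by induction on $|\dn e|$. We maintain that labeled events $e\perp f$ have different labels.

First choose $\psi_e$ different from $\psi_g$ for every anchor $g$ of $e$. The anchors of $e$ are already labeled, and their labels are pairwise different. For comparable anchors this follows from \eqref{anchor} and the choice of first coordinates. Incomparable anchors are concurrent, so the induction hypothesis applies to them.

Consequently, distinct corners $z$ of $e$ give distinct sets $\lambda(\max z)\in\mathcal Q$. We can therefore choose $\varphi_e\in\Phi$ with
\[
\varphi_e\bigl(\lambda(\max z)\bigr)=\nu(e,z)\qquad\text{for every corner $z$ of $e$.}
\]
If $e\perp f$ are both labeled, then \eqref{side} shows that $\varphi_e$ and $\varphi_f$ differ at $\lambda(\max(\dn e\cap\dn f))$. This maintains the induction hypothesis and proves that $\lambda$ is nice.
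\end{proof}

\section{Regular event structures of degree three}

Throughout this section, $E$ is regular and has degree at most three. We show that its staircases have bounded length. The main step is Proposition~\ref{thin}, which restricts the shape of minimal conflicts.

\subsection{Initial sets and pumping}
A set is \emph{initial at} a configuration $x$ if it is a down-closed subset of $E/x$. It need not be finite or conflict-free. A \emph{run} from $x$ is a finite or infinite sequence $p_1,p_2,\dots$ in which each $p_i$ is enabled at $x\cup\{p_1,\dots,p_{i-1}\}$. A \emph{ray} is an infinite run with $p_1<p_2<\cdots$; we identify it with its set of events.

For $g\in E/x$, every linear extension of $\dn g\setminus x$ is a run from $x$ ending in $g$. Hence the set
\[
\Delta_k(x)=\{g\in E/x:|\dn g\setminus x|\le k\}
\]
has at most $3+3^2+\dots+3^k$ elements. For $S$ initial at $x$, put
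\[
O(x,S)=\{g\in E/x: g\parallel s\text{ for every }s\in S\}.
\]
If a run from $x$ to $y$ is concurrent with $S$, then $S$ is initial at $y$ and $O(y,S)=O(x,S)\cap E/y$.

\begin{lemma}\label{basic}
\textup{(a)} If $S$ is initial at $x$, then so is $O(x,S)$.

\textup{(b)} If $W\subseteq W'$ are initial at $x$ and isomorphic as posets, then $W=W'$.
\end{lemma}

\begin{proof}
(a) Let $g\in O(x,S)$, let $h\le g$ lie in $E/x$, and let $s\in S$. Either of $h\cf s$ and $s\le h$ would contradict $g\parallel s$. If $h\le s$, then $h\in S$, so $g\parallel h$, which is also impossible. Thus $h\parallel s$.

(b) A poset isomorphism preserves the number of predecessors. So the finite sets $W\cap\Delta_k(x)\subseteq W'\cap\Delta_k(x)$ have the same size for every $k$.
\end{proof}

Let $\kappa(k)$ be the number of isomorphism types of triples $(E/x,S,S')$, where $S\subseteq S'$ are initial at $x$ and $|S'|\le k$. The function $\kappa$ is nondecreasing. Since $S'\subseteq\Delta_k(x)$, the number $\kappa(k)$ is finite and bounded in terms of $k$ and the index.

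A run is \emph{$S$-forced} if, at each step, the event taken is the unique enabled event concurrent with $S$.

\begin{lemma}[Pumping]\label{pump}
Let $S\subseteq S'$ be initial at $x$, with $|S'|\le k$. Suppose that some $S$-forced run from $x$ of length at least $\kappa(k)$ is concurrent with $S'$. Then $O(x,S)=O(x,S')$, and this set is a ray $p_1<p_2<\cdots$.

Moreover, put $x_t=x\cup\{p_1,\dots,p_t\}$. There are $0\le i<j\le\kappa(k)$ and an isomorphism $E/x_i\to E/x_j$ sending $p_{i+t}$ to $p_{j+t}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
For a configuration $y$ at which $S$ and $S'$ are initial, let its \emph{type} be the isomorphism type of $(E/y,S,S')$. Call $y$ \emph{good} if exactly one event $p$ enabled at $y$ is concurrent with $S$, and this $p$ is also concurrent with $S'$. Goodness depends only on the type. The type of a good $y$ determines the type of $y\cup\{p\}$.

The given run passes through configurations $x_0,\dots,x_{\kappa(k)}$, all good except possibly the last. Two of them, $x_i$ and $x_j$ with $i<j$, have the same type. The run therefore extends to an infinite $S$-forced run $p_1,p_2,\dots$ concurrent with $S'$.

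Let $g\in O(x,S)$. By Lemma~\ref{basic}(a), a linear extension of $\dn g\setminus x$ is a run concurrent with $S$. It must be an initial segment of $(p_t)$. Hence
\[
O(x,S)=\{p_1,p_2,\dots\}=O(x,S')\quad\text{and}\quad \dn p_t\setminus x=\{p_1,\dots,p_t\}.
\]
Finally, an isomorphism between the triples at $x_i$ and $x_j$ maps the chain $O(x_i,S)$ onto the chain $O(x_j,S)$.
\end{proof}

Fix the constants
\[
L=\max\{2,\kappa(2)\},\qquad K=\kappa(L+1),\qquad M=K+L+\kappa(K+L).
\]

\begin{lemma}\label{pair}
Let $g\ne h$ be enabled at $x$. Consider a run from $x$ of length at least $L$ that contains neither $g$ nor $h$. If its first $L$ events are concurrent with $\{g,h\}$, then $O(x,\{g,h\})$ is a ray and the whole run is an initial segment of it. In particular, the whole run is concurrent with $\{g,h\}$.
\end{lemma}

\begin{proof}
Since the degree is at most three, the first $L$ steps are $\{g,h\}$-forced. Lemma~\ref{pump} shows that $O(x,\{g,h\})$ is a ray. At each configuration along this ray, the enabled events are exactly $g$, $h$ and the next event of the ray. A run avoiding $g$ and $h$ must therefore follow the ray.
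\end{proof}

\subsection{Minimal conflicts have a short side}

\begin{proposition}\label{thin}
If $e\perp f$ and $e\cf f$, then $|\dn e\setminus\dn f|\le M$ or $|\dn f\setminus\dn e|\le M$.
\end{proposition}

\begin{proof}
Suppose not. Put $z=\dn e\cap\dn f$, and list $\dn e\setminus z$ and $\dn f\setminus z$ as runs from $z$:
\[
a_1,\dots,a_m,a_{m+1}=e\qquad\text{and}\qquad b_1,\dots,b_n,b_{n+1}=f.
\]
Here $m,n\ge M$. By (P1), we have $a_i\parallel b_j$ unless $(i,j)=(m+1,n+1)$. Write
\[
z_{i,j}=z\cup\{a_1,\dots,a_i\}\cup\{b_1,\dots,b_j\}.
\]

\smallskip\noindent\emph{Step 1. After possibly exchanging $e$ and $f$, there is a set $S$ initial at $z$, with $|S|\le L$, such that $O(z,S)$ is a ray beginning with $a_1,\dots,a_{m+1}$.}

Put $A=\{a_1,\dots,a_m\}$ and $B=\{b_1,\dots,b_n\}$. Suppose that some $g\ne b_1$ enabled at $z$ is concurrent with $A$. Then $g\ne e$, since $e$ is not enabled at $z$. Lemma~\ref{pair} gives the assertion with $S=\{g,b_1\}$. By symmetry, we may therefore assume:
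\begin{itemize}
\item[$(*)$] Among the events enabled at $z$, only $b_1$ is concurrent with $A$, and only $a_1$ is concurrent with $B$.
\end{itemize}

If the run $a_1,\dots,a_K$ from $z$ is $\{b_1,\dots,b_L\}$-forced, then Lemma~\ref{pump} gives the assertion with $S=S'=\{b_1,\dots,b_L\}$. The symmetric case is the same. In the remaining case, there are $0\le i,j<K$ and events $g,h$ such that
\begin{align*}
&g\ne a_{i+1}\text{ is enabled at }z_{i,0}\text{ and concurrent with }b_1,\dots,b_L,\\
&h\ne b_{j+1}\text{ is enabled at }z_{0,j}\text{ and concurrent with }a_1,\dots,a_L.
\end{align*}

The event $g$ is not concurrent with all of $A$. Otherwise it would be enabled at $z$, and $(*)$ would give $g=b_1$, contrary to $g\parallel b_1$. In particular, $g\notin B$. Apply Lemma~\ref{pair} at $z_{i,0}$ to the pair $g,a_{i+1}$ and the run $b_1,\dots,b_n$. It shows that $g$ is concurrent with $B$.

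Symmetrically, $h\notin A$ and $h$ is concurrent with $A$. Hence $g\ne h$. Now $a_{i+1},b_{j+1},g,h$ are four distinct events enabled at $z_{i,j}$. This is impossible, and Step 1 follows.

Extend the notation by writing $O(z,S)=\{a_1<a_2<\cdots\}$. This ray is $S$-forced.

\smallskip\noindent\emph{Step 2. The sets $T_t=O(z_{t,0},\{a_u:u>t\})$ satisfy $T_t=T_K$ for all $t\ge K$.}

We have $T_t\subseteq T_{t+1}$, and $T_t$ is initial at $z_{u,0}$ for every $u\ge t$. Apply the last assertion of Lemma~\ref{pump} with $S'=S$ and $k=L$. Since $\kappa(L)\le K$, it gives $\pi\ge1$ and, by restriction, an isomorphism $E/z_{t,0}\to E/z_{t+\pi,0}$ for each $t\ge K$ that shifts the ray by $\pi$.

This isomorphism maps $T_t$ onto $T_{t+\pi}$. Both sets are initial at $z_{t+\pi,0}$, so Lemma~\ref{basic}(b) gives $T_t=T_{t+\pi}$. It follows that $T_t=T_{t+1}$.

\smallskip\noindent\emph{Step 3. The contradiction.}

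Let $r\ge0$ be least such that $b_{r+1}$ is not concurrent with the whole ray. It exists because $f\cf a_{m+1}$. Let $s\ge m$ be greatest such that $b_{r+1}$ is concurrent with $a_1,\dots,a_s$. The sets $z_{t,j}$ are configurations for all $t\ge0$ and $j\le r$.

We have $r\ge K$. Otherwise $S'=S\cup\{b_1,\dots,b_{r+1}\}$ has at most $K+L$ elements. The $S$-forced run $a_1,\dots,a_m$ is concurrent with $S'$, so Lemma~\ref{pump} would make the whole ray concurrent with $b_{r+1}$.

Put $t=s-L$, so that $t\ge K$. The sets
\[
S_1=\{a_{t+1},\dots,a_s\},\qquad S_1'=S_1\cup\{a_{s+1}\}
\]
are initial at $y=z_{t,r-K}$, and $b_{r+1}\in O(y,S_1)\setminus O(y,S_1')$. The run $b_{r-K+1},\dots,b_r$ from $y$ is concurrent with $S_1'$ and has length $K=\kappa(L+1)$. By Lemma~\ref{pump}, it is not $S_1$-forced. So for some $j$ with $r-K\le j<r$, there is an event $g\ne b_{j+1}$ enabled at $z_{t,j}$ and concurrent with $S_1$.

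The event $g$ is not on the ray, since $g\parallel a_s$ and the ray is a chain. Apply Lemma~\ref{pair} at $z_{t,j}$ to the pair $g,b_{j+1}$ and the run $a_{t+1},a_{t+2},\dots$. It gives $g\in T_t$. By Step 2, $g\in T_K$. Thus $g$ is concurrent with every $a_u$ with $u>K$, and so $g$ is already enabled at $y'=z_{K,j}$.

The sets
\[
S_2=\{g,b_{j+1}\},\qquad S_2'=\{g\}\cup\{b_{j+1},\dots,b_{r+1}\}
\]
are initial at $y'$, and $|S_2'|\le K+2\le K+L$. The run $a_{K+1},\dots,a_s$ from $y'$ is concurrent with $S_2'$ and has length at least $\kappa(K+L)$. It is $S_2$-forced because the degree is at most three. Lemma~\ref{pump} gives $O(y',S_2)=O(y',S_2')$. But $a_{s+1}$ belongs to the first set and not to the second, a contradiction.
\end{proof}

\subsection{Staircases are short}

\begin{lemma}\label{finite}
As $x$ ranges over all configurations and $B$ over all sets initial at $x$, the posets $O(x,B)$ fall into finitely many isomorphism types. The number of types is bounded in terms of the index.
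\end{lemma}

\begin{proof}
Fix $x$ and put $\Delta=\Delta_M(x)$. We claim that $O(x,B)$ is determined by the pair
\[
\bigl(B\cap\Delta,\ O(x,B)\cap\Delta\bigr).
\]
This gives at most $4^{|\Delta|}$ sets for each $x$. The lemma follows, since isomorphic futures give the same types and $M$ is bounded in terms of the index.

Suppose that $B$ and $B'$ give the same pair but $O(x,B)\ne O(x,B')$. By symmetry, we may choose a minimal event $g$ of $O(x,B')\setminus O(x,B)$. Then $g\notin\Delta$. In particular, $g$ is not minimal in $E/x$. By Lemma~\ref{basic}(a) and the choice of $g$, all strict predecessors of $g$ in $E/x$ belong to $O(x,B)$. Let $b$ be minimal among the events of $B$ not concurrent with $g$.

The sets $\dn g\setminus x$ and $\dn b\setminus x$ are disjoint. Otherwise they would share a minimal event of $E/x$. That event would be a strict predecessor of $g$, and so would lie in $B\cap O(x,B)=\varnothing$. Thus $g$ and $b$ are incomparable, and hence $g\cf b$.

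There is no other conflict between $\dn g$ and $\dn b$. Indeed, events of $x$ conflict with neither set. Strict predecessors of $g$ outside $x$ are concurrent with $B$, and strict predecessors of $b$ outside $x$ are concurrent with $g$. Hence $g\perp b$.

Since $|\dn g\setminus\dn b|\ge|\dn g\setminus x|>M$, Proposition~\ref{thin} gives
\[
|\dn b\setminus x|\le|\dn b\setminus\dn g|\le M.
\]
So $b\in B\cap\Delta\subseteq B'$. This contradicts $g\in O(x,B')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\ell$ be the number of types in Lemma~\ref{finite}. Consider a staircase $g_1<\dots<g_n$, $f_1,\dots,f_{n-1}$. Put $y=\dn g_n$ and $B_i=\{h\in y:h\ge g_i\}$. Then $y\setminus B_i$ is a configuration, $B_i$ is initial at it, and
\[
W_i:=O(y\setminus B_i,B_i)=\{h\in E/y:h\not\ge g_i\}.
\]
To see the equality, note that an event of $E/(y\setminus B_i)$ concurrent with $B_i$ lies in $E/y$ and is not above $g_i$. Conversely, an event of $E/y$ is concurrent with every event of $y$ that is not below it.

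The sets $W_1\subseteq\dots\subseteq W_n$ are initial at $y$. For $i<n$, the relation $f_i\parallel g_n$ gives $f_i\in E/y$. Since $g_i<f_i$ and $f_i\parallel g_{i+1}$, we have $f_i\in W_{i+1}\setminus W_i$. So all the inclusions are strict. By Lemma~\ref{basic}(b), the posets $W_i$ are pairwise nonisomorphic, and therefore $n\le\ell$.

Theorem~\ref{C} with $d=3$ now gives a nice labeling whose number of labels is bounded in terms of $\ell$, and hence in terms of the index.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCR} M.~R. Assous, V. Bouchitt\'e, C. Charretton and B. Rozoy, \emph{Finite labelling problem in event structures}, Theoret. Comput. Sci. 123 (1994), 9--19.

\bibitem{BC} J.-P. Barth\'elemy and J. Constantin, \emph{Median graphs, parallelism and posets}, Discrete Math. 111 (1993), 49--63.

\bibitem{Bur} J.~P. Burling, \emph{On coloring problems of families of polytopes}, Ph.D. thesis, University of Colorado, 1965.

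\bibitem{CC} J. Chalopin and V. Chepoi, \emph{A counterexample to Thiagarajan's conjecture on regular event structures}, J. Comput. System Sci. 113 (2020), 76--100; arXiv:1605.08288.

\bibitem{Che0} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000), 125--179.

\bibitem{Che} V. Chepoi, \emph{Nice labeling problem for event structures: a counterexample}, SIAM J. Comput. 41 (2012), 715--727; arXiv:1107.1207.

\bibitem{CH} V. Chepoi and M.~F. Hagen, \emph{On embeddings of CAT(0) cube complexes into products of trees via colouring hyperplanes}, J. Combin. Theory Ser. B 103 (2013), 428--467, and its corrigendum; arXiv:1107.0863.

\bibitem{DP} J. Davies and H. Petyt, \emph{CAT(0) square complexes that do not embed into finite products of trees}, arXiv:2609.17285, 2026.

\bibitem{Gro} M. Gromov, \emph{Hyperbolic groups}, in: Essays in Group Theory, Springer, 1987, 75--263.

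\bibitem{KW} T. Krawczyk and B. Walczak, \emph{On-line approach to off-line coloring problems on graphs with geometric representations}, Combinatorica 37 (2017), 1139--1179.

\bibitem{Lin} N. Linial, \emph{Locality in distributed graph algorithms}, SIAM J. Comput. 21 (1992), 193--201.

\bibitem{MS} M. Mukund and M. Sohoni, \emph{Keeping track of the latest gossip in a distributed system}, Distrib. Comput. 10 (1997), 137--148.

\bibitem{RT} B. Rozoy and P.~S. Thiagarajan, \emph{Event structures and trace monoids}, Theoret. Comput. Sci. 91 (1991), 285--313.

\bibitem{Sag} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995), 585--617.

\bibitem{San} L. Santocanale, \emph{A nice labelling for tree-like event structures of degree 3}, Inform. and Comput. 208 (2010), 652--665; arXiv:0903.3462.

\bibitem{She} S. Shepherd, \emph{A cubulation with no factor system}, arXiv preprint, 2022.

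\bibitem{SS} R. Skipper and B. Steinberg, \emph{Lamplighter groups, bireversible automata, and rational series over finite rings}, Groups Geom. Dyn. 14 (2020), 567--589.

\bibitem{Thi} P.~S. Thiagarajan, \emph{Regular event structures and finite Petri nets: a conjecture}, in: Formal and Natural Computing, Lecture Notes in Comput. Sci. 2300, Springer, 2002.

\end{thebibliography}

\end{document}
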